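\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Lm}{L_{\mathrm{mot}}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\CH}{\mathrm{CH}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{Norm varieties and isotropic motives at odd primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

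\begin{abstract}
Let $p$ be a prime and $X$ a projective variety over a field $k$ of characteristic zero. We construct a mod $p$ symbol $\alpha$ over a rational function field $k(u)$ such that, for every extension $K/k$, the symbol dies over $K(u)$ exactly when $X_K$ has a point of degree prime to $p$. Its degree depends only on $p$ and $\dim X$. It follows that over a flexible field the norm varieties are cofinal among anisotropic varieties. We use this to compute the isotropic motivic cohomology of a point at odd primes, and to prove that the isotropic points of the Balmer spectrum of mod $p$ motives are closed. Vishik obtained the corresponding results for $p=2$ by means of quadratic forms. Our main tools are Lemma \ref{slot}, which changes the last slot of a symbol by norms from splitting fields, and the Rost motive.
\end{abstract}

\maketitle

\section{Introduction}
Let $p$ be a prime and $k$ a field of characteristic zero. A variety over $k$ is called \textbf{anisotropic} if $p$ divides the degrees of all its closed points. The best understood examples are Rost's norm varieties: a nonzero symbol $\theta\in K^M_n(k)/p$ has a smooth projective variety which stays anisotropic exactly as long as $\theta$ stays nonzero. In \cite{Vi1} Vishik introduced the isotropic motivic category $\DM(k/k)$, obtained from Voevodsky motives mod $p$ by killing all anisotropic varieties. It is mainly of interest when $k$ is \textbf{flexible}, that is $k=k_0(t_1,t_2,\dots)$. To compute in it one wants to know whether the norm varieties already account for all anisotropic varieties.

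For $p=2$ they do. Hoffmann and Izhboldin \cite{HI} embedded every anisotropic quadratic form in an anisotropic Pfister form over a purely transcendental extension. From this Vishik \cite[\S3]{Vi1} deduced that Pfister quadrics are cofinal over a flexible field, and computed the isotropic motivic cohomology of a point. Later he showed that the $2$-isotropy of any projective variety, over all extensions at once, is governed by one symbol \cite[Theorem 1.1]{Vi3}, and that the isotropic points of the Balmer spectrum of mod $2$ motives are closed \cite{Vi4}. For odd $p$ there is no substitute for the theory of Pfister forms, and these questions have remained open, although the isotropic categories and points are available at all primes \cite{Vi2}. Subsequent work has accordingly been confined to $p=2$; see for instance \cite[Remark 4.2]{Ta}.

Here we settle the odd primes in characteristic zero. One step resembles the method of Matzri \cite{Ma}, who reads a relation $\theta\cdot\{c\}=0$ as saying that $c$ is a norm from a splitting field of $\theta$, and uses norm varieties to pass to a better presentation of a symbol. We work in a family, along a singular scheme $T$ all of whose points split $\theta$. Norms turn the last $d=\dim X$ slots of a symbol $\theta\cdot x_1\cdots x_d$ into functions which are equal to $1$ along $T$. As a result, to kill the symbol on $X$ it suffices to split $\theta$ on a finite subscheme of $X$. If $X$ is anisotropic this can be done without killing the symbol on the base. We detect the latter with Milnor operations, following Voevodsky \cite{Vo3} (compare \cite{TY}).

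Sections $2$ and $3$ contain the notation and the results we quote. In section $4$ we construct $T$, and in section $5$ we prove the lemma on changing a slot. Section $6$ is devoted to the main theorem:

\smallskip
\noindent\textbf{Theorem \ref{main}.} \emph{Let $X$ be a projective variety of dimension $d$ over $k$. There are finitely many variables $u$ and a mod $p$ symbol $\alpha$ over $k(u)$, of degree $d+3+\lceil 2\log_p(2d+2)\rceil$, such that for every field extension $K/k$,}
$$\alpha_{K(u)}=0\iff X_K \text{ \emph{is isotropic.}}$$

In section $7$ we deduce that norm varieties are cofinal (Corollary \ref{cofinal}), and prove:

\smallskip
\noindent\textbf{Theorem \ref{point}.} \emph{Let $p$ be odd and $k$ flexible. Then the isotropic motivic cohomology of a point is the exterior algebra $\Lambda_{\Z/p}(r_0,r_1,\dots)$, where $r_i$ has degree $1-2p^i$ and weight $1-p^i$, and $Q_jr_i=\delta_{ij}$.}

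\smallskip
\noindent\textbf{Theorem \ref{closed}.} \emph{Every isotropic point of the Balmer spectrum of $\DM_{gm}(k)$ is closed.}
\smallskip

Characteristic zero is used for resolution of singularities and for norm varieties. We make no claim in positive characteristic.

\section{Notations and conventions}
All fields have characteristic zero.
\begin{itemize}
\item $H^n(F)=K^M_n(F)/p$ is identified with Galois cohomology. A symbol is a class $\{a_1,\dots,a_n\}$. If a finite extension $L/F$ splits $\theta\in H^n(F)$, the projection formula gives
\begin{equation}\label{norm}
\theta\cdot\{N_{L/F}(c)\}=0\qquad(c\in L^\times).
\end{equation}
\item Varieties may be reducible. Isotropic means not anisotropic. An anisotropic projective variety remains so over purely transcendental extensions and over extensions of degree prime to $p$.
\item $\DM(F)$ is the category of motives with $\Z/p$ coefficients, $\one$ is its unit, and $N\{i\}=N(i)[2i]$. Motivic cohomology mod $p$ in degree $a$ and weight $w$ is $H^{a,w}$. The $Q_i$ are the Milnor operations, and $Q_I=\prod_{i\in I}Q_i$. A primitive $p$-th root of unity $\zeta$ defines $\tau\in H^{0,1}$.
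\item Presheaves take values in spaces, and $\Lm$ is motivic localization. A \emph{stable map} of presheaves is a map of their motivic suspension spectra. Pullback along it commutes with the $Q_i$.
\item A \emph{Jouanolou torsor} over a scheme is an affine scheme which is a torsor under a vector bundle on it. Every quasi-projective scheme has one.
\item An \emph{\'etale neighbourhood} of a closed subscheme $W\subset V$ is an \'etale map $V'\to V$ which is an isomorphism over $W$.
\end{itemize}

\section{Background on norm varieties and cobordism}
In this section $F$ is a field containing $\zeta$. The first theorem is taken from \cite{SJ}, \cite[\S\S5--6]{Vo3} and, for $p=2$, \cite{Vo2}; see also \cite{HW} and \cite[\S4]{KM}.

\begin{thm}[Rost, Voevodsky]\label{RV}
Let $\theta\in H^n(F)$, $n\geq2$, be a nonzero symbol. Put $b=(p^{n-1}-1)/(p-1)$ and $D=(p-1)b$. There is a smooth projective geometrically irreducible variety $A$ of dimension $D$ such that $\theta_L=0$ if and only if $A_L$ is isotropic. Let $\cX$ be the motive of its \v Cech simplicial scheme. Then:
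\begin{enumerate}
\item There is $\delta\in H^{n,n-1}(\cX)$ with $\tau\delta=\theta$. The class $\mu=Q_0\cdots Q_{n-2}\delta\in H^{2b+1,b}(\cX)$ satisfies $Q_{n-1}\mu\neq0$.
\item Define $M_\mu$ by the triangle $\cX\{b\}\to M_\mu\to\cX\xrightarrow{\mu}\cX\{b\}[1]$, and put $R=\Sym^{p-1}M_\mu$ and $R'=\Sym^{p-2}M_\mu$, where $\Sym^0M_\mu=\cX$. There are triangles
$$R'\{b\}\to R\to\cX\to R'\{b\}[1],\qquad \cX\{D\}\to R\to R'\to\cX\{D\}[1].$$
\item $R$ is a summand of $M(A)$, compatibly with the maps to $\cX$. It is the reduction of a summand with $\Z_{(p)}$ coefficients which becomes $\bigoplus_{i=0}^{p-1}\Z_{(p)}\{ib\}$ over every splitting field of $\theta$.
\end{enumerate}
\end{thm}

\begin{prop}\label{ops}
Let $U$ be a smooth $F$-scheme and $\mathcal Y$ a presheaf on smooth $F$-schemes.
\begin{enumerate}
\item The map $\tau:H^{r,r-1}(\mathcal Y)\to H^{r,r}(\mathcal Y)$ is injective. A class in $H^{r,r}(U)$ which vanishes at all generic points is divisible by $\tau$.
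\item $Q_0\cdots Q_{r-2}$ vanishes on $H^{r,r-1}(U)$.
\item $Q_0\cdots Q_s(\xi\xi')=\sum\pm Q_I\xi\cdot Q_J\xi'$, the sum being over $I\sqcup J=\{0,\dots,s\}$.
\item Let $U=(\A^{N+1}\setminus0)/\mu_p$, let $x\in H^{1,1}(U)$ be the class of the tautological torsor, and put $y=Q_0x$. Then $H^{*,*}(\mathcal Y\times U)$ is free over $H^{*,*}(\mathcal Y)$ on $y^j,xy^j$ $(0\leq j\leq N)$. Moreover $Q_jx=\pm y^{p^j}$, and the $Q_j$ kill all powers of $y$.
\end{enumerate}
\end{prop}
\begin{proof}
By the norm residue theorem the cone of $\tau:\Z/p(r-1)\to\Z/p(r)$ is $\mathcal H^r[-r]$, where $\mathcal H^r$ is the sheaf of unramified classes. This gives (1). In (2) the target has the form $H^{2w+1,w}(U)$, which is zero. For (4) see \cite{Vo1}. For odd $p$ the $Q_i$ are derivations, whence (3). For $p=2$ the coproduct of $Q_i$ has extra terms, multiples of $Q_I\otimes Q_J$ where $I$ and $J$ share an index smaller than $i$ \cite[\S13]{Vo1}. Since $Q_j^2=0$, these drop out of the coproduct of $Q_0\cdots Q_i$, by induction on $i$.
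\end{proof}

For an affine $F$-scheme $U$ let $\cM(U)$ be the groupoid of finite syntomic $U$-schemes equipped with a morphism to $A$. It is an $E_\infty$-monoid under disjoint union, and $\cM_j$ denotes its part of degree $j$. The description of very effective $\MGL$-modules in \cite{EHK} (see \S\S1.1 and 1.3 there), applied to the free module on $A$, reads as follows.

\begin{thm}[Elmanto, Hoyois, Khan, Sosnilo, Yakerson]\label{fsyn}
On smooth $F$-schemes there is an equivalence $\Omega^\infty_{\PP^1}(\MGL\wedge A_+)\simeq\Lm(\cM^{\mathrm{gp}})$, natural in $A$.
\end{thm}

By duality, maps from $\mathcal Y$ to this space are classified by $\MGL^{2D,D}(\mathcal Y\times A)$. By naturality for $A\to\Spec F$, the degree on $\cM$ corresponds to the degree of a correspondence over $\mathcal Y$. We end the section with a standard lemma.

\begin{lem}\label{nbhd}
Let $G\to V$ be a smooth morphism of varieties with $G$ affine, and $\sigma$ a section over a closed subscheme $W\subset V$. Then $\sigma$ extends to an affine \'etale neighbourhood of $W$.
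\end{lem}
\begin{proof}
The normal bundle of $\sigma(W)$ in $G\times_VW$ is the restriction of the relative tangent bundle $T_{G/V}$. As $G$ is affine, $T_{G/V}$ has a section whose restriction to $G\times_VW$ vanishes on $\sigma(W)$ with differential the identity. Its zero scheme is \'etale over $V$ along $\sigma(W)$, and a principal open subset of it is as required.
\end{proof}

\section{A singular splitting scheme}\label{sT}
From now until the proof of Theorem \ref{main}, $k$ contains $\zeta$ and $X$ is smooth and projective of pure dimension $d$. Put
$$n=2+\lceil2\log_p(2d+2)\rceil,\quad F=k(a_1,\dots,a_n),\quad \theta=\{a_1,\dots,a_n\},$$
where the $a_i$ are variables, and put $E=F(a_1^{1/p})$. We use the notation of Theorem \ref{RV} for $\theta$, so that $b\geq(2d+2)^2$. Unlabelled products are over $F$. For an extension $K/k$ we write $F_K=K(a_1,\dots,a_n)$.

Embed $X$ in $\PP^{2d+1}$ and put $\bar X=X\times(\PP^{2d+1})^\vee$. The pairs consisting of a point of $X$ and a hyperplane not containing it form a Jouanolou torsor $\tilde X\to X$. The Segre map gives an embedding $\bar X\subset\PP^{b-1}$ with $\tilde X=\bar X\cap\A^{b-1}$.

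Let $\Omega^*=\MGL^{2*,*}\otimes\Z_{(p)}$, which on smooth varieties is $p$-local algebraic cobordism \cite{LM,Le}. Projectors and isomorphisms lift from Chow motives to cobordism motives \cite[\S2]{VY}. So the Rost projector lifts to $\pi\in\Omega^D(A\times A)$, with
$$\pi_E=\sum_{i=0}^{p-1}h_i\times\gamma_i,\qquad h_i\in\Omega^{ib}(A_E),\quad\gamma_i\in\Omega_{ib}(A_E).$$
Let $\Gamma\in\CH_b(A_E)/p$ be the class of $\one\{b\}\to R_E\to M(A_E)$. By resolution of singularities $\Gamma=\varphi_*[Y]$ for a morphism $\varphi:Y\to A_E$, with $Y$ smooth and projective of pure dimension $b$ over $E$.

The class $\varphi^*h_1\in\Omega^b(Y)=\CH_0(Y)\otimes\Z_{(p)}$ is a combination of finitely many closed points $y$. Replace $Y$ by its blow-up at these points. Then $\varphi^*h_1$ is a combination of the origins of the charts $\A^{b-1}_{E(y)}$ of the exceptional divisors $\PP^{b-1}_{E(y)}$. Define
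$$Y_0=Y\setminus\coprod_y\bar X_{E(y)}.$$

Choose Jouanolou torsors $\tilde A\to A$ and $\tilde Y\to Y_0$, and lift $\varphi$ to a map $\tilde Y\to\tilde A$. For large $N$ this map lifts to a closed immersion of $\tilde Y$ in $W_1=\tilde A\times\A^N$, and there is a closed immersion of $E$-schemes of $\tilde Y$ in $W_2=\A^N_E$. Let
$$T=W_1\sqcup_{\tilde Y}W_2$$
be the affine $F$-scheme of finite type obtained by gluing. Let $\cT$ be the homotopy pushout of the same diagram in presheaves. There is a map $\cT\to T$.

\begin{prop}\label{class}
There is a map $\tilde X\times\cT\to\Lm(\cM^{\mathrm{gp}})$ of constant degree prime to $p$.
\end{prop}
\begin{proof}
By homotopy invariance, the graph of $\tilde X\to\A^{b-1}$ and the graph of the zero map have the same class in $\Omega^{b-1}(\tilde X\times\PP^{b-1})$. The first graph lies in $\tilde X\times\bar X$. Hence $\varphi^*h_1$ vanishes on $\tilde X\times Y_0$. The classes $\varphi^*h_i$ with $i\geq2$ vanish because $\dim Y=b$. So the pullback of $\pi$ to $\tilde X\times Y_0\times A$ is $\varphi^*h_0\times\gamma_0$.

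The pushforward $\nu\in\Omega^0(A)$ of $\pi$ to the first factor is a unit, since its image in $\CH^0$ is $1$. On $\tilde X\times Y_0$ it equals $\deg(\gamma_0)\,\varphi^*h_0$. Therefore the class $\nu^{-1}\pi$ on $\tilde X\times W_1\times A$ and the class $1\times\gamma_0/\deg\gamma_0$ on $\tilde X\times W_2\times A$ agree on $\tilde X\times\tilde Y\times A$. Both have degree $1$. Glue them by Mayer--Vietoris, clear denominators, and apply Theorem \ref{fsyn}.
\end{proof}

All points of $W_1$, $W_2$ and $\tilde Y$ split $\theta$. Hence $M(\cT)\to\one$ factors uniquely through $\cX$, and we may pull $\delta$ and $\mu$ back to $\cT$.

\begin{prop}\label{mu}
If $X_K$ is anisotropic, then $\mu\neq0$ in $H^{2b+1,b}(\cT_{F_K})$.
\end{prop}
\begin{proof}
We extend scalars from $F$ to $F_K$ and keep the notation. Then $E$ is purely transcendental over $K$, so $X_E$ is anisotropic. Suppose that $\mu$ vanishes on $\cT$. Then $M(\cT)\to\cX$ lifts to $s:M(\cT)\to M_\mu$. The composite
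$$g:R\to M(A)=M(W_1)\to M(\cT)\to M_\mu$$
is a map over $\cX$, so it extends to a morphism of triangles with third component $g':R'\{b\}\to\cX\{b\}$. Since $\mu$ is nonzero on $\cX$ and factors through $g'[1]$, we have $g'\neq0$. The motive $R'$ is an iterated extension of the $\cX\{ib\}$, $0\leq i\leq p-2$, and motivic cohomology vanishes in negative weights. Hence $\Hom(R',\cX)=\Hom(R',\one)=\Z/p$, and $g'$ is a nonzero multiple of the natural map.

It follows that $g_E$ is an isomorphism on the summands $\one\{b\}$ of $R_E$ and of $(M_\mu)_E=\one\oplus\one\{b\}$. So the second component of $s_E$ is a class $h\in H^{2b,b}(\cT_E)$ whose restriction to $A_E$ satisfies
$$\deg\varphi^*h=\deg(h\cdot\Gamma)\neq0\quad\text{in }\Z/p.$$
On the other hand, the restriction of $h$ to $\tilde Y$ comes from the affine space $W_2$, so it is zero. Thus $\varphi^*h\in\CH_0(Y)/p$ is supported on $Y\setminus Y_0$. This scheme maps to $X_E$, so $\deg\varphi^*h=0$, a contradiction.
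\end{proof}

\section{A lemma on changing the last slot of a symbol}
Fix a closed immersion of $T$ in an affine space $B$ over $F$.

\begin{lem}\label{slot}
There are binary forms $f,g\in\cO(B)[z_0,z_1]$ of the same degree, nonzero at every point of $B$, such that $f=g$ on $T$ and
$$\theta\cdot\{z\}=\theta\cdot\{f(z,1)/g(z,1)\}\quad\text{in }H^{n+1}(F(B)(z)).$$
\end{lem}
\begin{proof}
Apply Lemma \ref{nbhd} to $B\times W_1\to B$. We get a connected affine \'etale neighbourhood $B'$ of $W_1$ in $B$ which maps to $W_1$, and hence to $A$. The field $F(B')$ splits $\theta$, so its degree $m$ over $F(B)$ is divisible by $p$. Let $\bar B\supset B'$ be the normalization of $B$ in $F(B')$. The copy of $W_1$ in $B'$ is open and closed in $\bar B\times_BW_1$. Choose $\varepsilon\in\cO(\bar B)$ equal to $1$ on this copy and to $0$ on the rest of $\bar B\times_BW_1$.

Let $q(v)\in\cO(B)[v]$ be the characteristic polynomial of $\varepsilon$. It is the norm of $v-\varepsilon$, so $\theta\cdot\{q\}=0$ by (\ref{norm}). Over the strict henselization of $B$ at a point of $W_1$, the scheme $\bar B$ is a disjoint union of local schemes. One of them has degree one and $\varepsilon=1$ at its closed point. At the other closed points $\varepsilon=0$. Hence on $W_1$ the polynomial $q$ equals
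$$q_0=v^{m-1}(v-1).$$

The scheme $T\times\Spec E$ is glued from $(W_1)_E$ and $p$ copies of $W_2$. Choose a monic $\psi\in\cO(B_E)[v]$ of degree $m$ which equals $q$ on one of these copies, and $q_0$ on the other copies and on $(W_1)_E$. This is possible because $q=q_0$ on $W_1$. The monic polynomials
$$f_0=N_{E/F}(\psi),\qquad g_0=q\,q_0^{\,p-1}$$
have degree $pm$ and agree on $T$. As $E$ splits $\theta$, we have $\theta\cdot\{f_0\}=0$. Therefore
$$\theta\cdot\{f_0/g_0\}=\theta\cdot\{q_0\}=\theta\cdot\{(v-1)/v\}.$$
Homogenize $f_0$ and $g_0$, and pass to the coordinate $z=(v-1)/v$ on $\PP^1$.
\end{proof}

\section{Every variety is a norm variety}
\begin{thm}\label{main}
Let $X$ be a projective variety of dimension $d$ over a field $k$ of characteristic zero. There are finitely many variables $u$ and a mod $p$ symbol $\alpha$ over $k(u)$, of degree $d+3+\lceil 2\log_p(2d+2)\rceil$, such that for every field extension $K/k$,
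$$\alpha_{K(u)}=0\iff X_K \text{ is isotropic.}$$
\end{thm}

We keep the assumptions of section \ref{sT} until the final proof.

\subsection{The extra slots}
For $1\leq i\leq d$ put $N_i=p^{n+i-2}$, and let $\Sigma_i$ be a Jouanolou torsor over $(\A^{N_i+1}\setminus0)/\mu_p$, with classes $x_i,y_i$ as in Proposition \ref{ops}(4). The class $x_i$ is given by a line bundle $\cL_i$ with a trivialization of $\cL_i^{\otimes p}$. At the generic point $x_i=\{w^p\}$, where $w$ is any nonzero rational section of $\cL_i$ and $w^p$ is viewed as a function. Put
$$\Sigma=\prod_i\Sigma_i,\qquad S=B\times\Sigma,\qquad r=n+d,\qquad\Theta=\theta\cdot x_1\cdots x_d\in H^{r,r}(\Sigma).$$

Take $e>\dim\Sigma+d$ and choose general sections
$$w_i\in H^0(X,\cO(e))\otimes H^0(\Sigma,\cL_i),\qquad w_i'\in H^0(X,\cO(e)),$$
using finite-dimensional generating spaces of sections of the $\cL_i$. We claim:
\begin{itemize}
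\item[$(*)$] for all geometric points $\sigma\in\Sigma$ and $(\lambda_i:\lambda_i')\in\PP^1$, the $d$ sections $\lambda_iw_i(\sigma)+\lambda'_iw_i'$ have finitely many common zeros on $X$.
\end{itemize}
Indeed, vanishing on a given subvariety of positive dimension imposes at least $e+1$ conditions on a section of $\cO(e)$. Choosing the sections one at a time, we see that the $d$-tuples with infinitely many common zeros have codimension at least $e+1$. For fixed $(\sigma,\lambda)$ the $d$-tuple in $(*)$ depends linearly and surjectively on our choices, and $(\sigma,\lambda)$ moves in a family of dimension $\dim\Sigma+d$. This proves the claim.

Let $f,g$ be as in Lemma \ref{slot}. On $X\times S$ put
$$f_i=f(w_i^p,w_i'^{\,p}),\qquad g_i=g(w_i^p,w_i'^{\,p}),\qquad Z=\{g_1=\dots=g_d=0\}.$$
Over a geometric point of $S$, each $g_i$ is a product of members of the pencil in $(*)$. So $Z\to S$ is finite, and it is flat since it is a relative complete intersection. In particular $Z$ is affine, and we fix a lift $Z\to\tilde X$ of the projection to $X$.

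By $(*)$ the function $w_i^p/w_i'^{\,p}$ is nonconstant on every geometric component of $X$. Its class is $x_i$. Substituting it for $z$ in Lemma \ref{slot}, once for each $i$, we get
\begin{equation}\label{trade}
\Theta=\theta\cdot\{f_1/g_1,\dots,f_d/g_d\}
\end{equation}
at the generic points of $X\times S$.

\subsection{Splitting $\theta$ on $Z$}
For a smooth affine $F$-variety $\cA$ let $P\to S$ be the Weil restriction whose points over $U\to S$ are the morphisms $Z\times_SU\to\cA$. It is smooth and affine over $S$, and equidimensional if $\cA$ is. Put $P_T=P\times_BT$. The use of telescopes and Hilbert schemes in the next proof follows \cite{EHK,BEH}.

\begin{prop}\label{lift}
There is a smooth affine equidimensional $\cA$, all of whose points split $\theta$, such that $\cT\times\Sigma\to T\times\Sigma$ lifts to a stable map $\cT\times\Sigma\to P_T$.
\end{prop}
\begin{proof}
\emph{Step 1.} We first show that it suffices to invert constant sections to group complete $\cM$. Let $U$ be the spectrum of a henselian local ring of a smooth variety, and let $U'\in\cM(U)$. Embed $U'$ in $J\times U$, where $J=A\times\PP^N$, and put $s=\dim J$. The conormal bundle of $U'$ is free of rank $s$, as $U'$ is semilocal. In a projective embedding of $J$ choose a hyperplane section $J_\infty$, defined over $F$, with $J_\infty\times U$ disjoint from $U'$. Choose also linear forms $\ell_1,\dots,\ell_s$ over $F$ without common zero on $J_\infty$.

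For large $l$ there are sections $\phi_1,\dots,\phi_s$ of $\cO(l)$ on $J\times U$ which restrict to $\ell_i^l$ on $J_\infty\times U$, vanish on $U'$, and generate its conormal bundle. The equations $t\phi_i+(1-t)\ell_i^l=0$ define a scheme which is proper and affine over $U\times\A^1$. It is therefore finite, and so syntomic. At $t=0$ it is defined over $F$, and at $t=1$ it has $U'$ as an open and closed subscheme.

Thus the filtered colimit of the $\Lm(\cM[c^{-1}])$, $c\in\cM(F)$, is grouplike on smooth schemes, and so equals $\Lm(\cM^{\mathrm{gp}})$. Since $\tilde X\times\cT$ is compact, Proposition \ref{class} gives $c\in\cM(F)$, an integer $m$ prime to $p$, and a map
\begin{equation}\label{toN}
\tilde X\times\cT\to\Lm\cN,
\end{equation}
where $\cN$ is the degree $m$ part of $\cM[c^{-1}]$. Note that $p\mid\deg c$, because $A$ is anisotropic.

\emph{Step 2.} We now regard $\cN$ as a presheaf on all affine $F$-schemes of finite type. There too $\Lm$ is computed by alternating the singular construction $\cF\mapsto|\cF(-\times\Delta^\bullet)|$ with Nisnevich sheafification. Both commute with restriction to smooth schemes, so (\ref{toN}) is still available. For a presheaf $\cF$ on this larger site and a smooth affine $U$ put
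$$(\Pi\cF)(U)=\coprod_{U\to T\times\Sigma}\cF(Z\times_SU).$$
Then $\Pi\cF$ is a presheaf over $T\times\Sigma$, and $\Pi$ commutes with colimits.

Suppose that $\cF$ takes finite disjoint unions to products. Then $\Pi\cF\to\Pi\Lm\cF$ is a motivic equivalence. For the singular construction this holds because each $\Pi\cF\to\Pi(\cF(-\times\Delta^j))$ is an $\A^1$-homotopy equivalence. For sheafification it holds on stalks, because a finite scheme over a henselian local scheme is a finite disjoint union of henselian local schemes. So $\Pi$ preserves motivic equivalences between such presheaves.

A map $U\to\cT\times\Sigma$, together with $Z\to\tilde X$, gives a map $Z\times_SU\to\tilde X\times\cT$. Hence (\ref{toN}) defines a map $\cT\times\Sigma\to\Pi\Lm\cN$, and so a stable map $\cT\times\Sigma\to\Pi\cN$ over $T\times\Sigma$.

\emph{Step 3.} By the group completion theorem \cite{MS}, the map to $\cN$ from the telescope
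$$\cdots\to\cM_{m+i\deg c}\xrightarrow{\ +c\ }\cM_{m+(i+1)\deg c}\to\cdots$$
is a homology isomorphism on sections over every scheme. The same then holds after applying $\Pi$, so the resulting map is a stable equivalence. By compactness we obtain a stable map $\cT\times\Sigma\to\Pi\cM_j$ over $T\times\Sigma$, with $j$ prime to $p$.

Let $\mathrm{Hilb}_N$ be the Hilbert scheme of local complete intersections of length $j$ in $A\times\A^N$. It is smooth, quasi-projective and equidimensional. The map $\varinjlim_N\mathrm{Hilb}_N\to\cM_j$ is an $\A^1$-equivalence. Indeed, its fibres over affine schemes are presheaves of embeddings, and any family of embeddings is linearly homotopic to a fixed embedding in unused coordinates. By compactness again we may replace $\cM_j$ by some $\mathrm{Hilb}_N$, and then by a Jouanolou torsor $\cA$ over it. Now $\Pi\cA$ is represented by $P_T$. Each point of $\cA$ gives a zero-cycle of degree $j$ on $A$ over its residue field, so it splits $\theta$.
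\end{proof}

We fix such an $\cA$, and with it $P$.

\begin{prop}\label{alive}
Let $P'$ be any \'etale neighbourhood of $P_T$ in $P$. If $X_K$ is anisotropic, then $\Theta$ is nonzero at some generic point of $P'_{F_K}$.
\end{prop}
\begin{proof}
We work over $F_K$. If the claim fails, Proposition \ref{ops} gives $\Theta=\tau\delta'$ on $P'$, with $Q_0\cdots Q_{r-2}\delta'=0$. Pull back along the stable map $\cT\times\Sigma\to P_T\to P'$. By the injectivity of $\tau$, the class $\delta'$ pulls back to $\delta x_1\cdots x_d$. Put
$$\mu_i=Q_0\cdots Q_{n+i-2}(\delta x_1\cdots x_i)\in H^{*,*}(\cT\times\Sigma_1\times\dots\times\Sigma_i).$$
We have shown that $\mu_d=0$. By Proposition \ref{ops}(3),(4), the coefficient of $y_i^{N_i}$ in $\mu_i$ is $\pm\mu_{i-1}$. So $\mu_0=\mu$ vanishes on $\cT$, contrary to Proposition \ref{mu}.
\end{proof}

\begin{prop}\label{dead}
There is an affine \'etale neighbourhood $P'$ of $P_T$ in $P$ such that $\Theta$ vanishes at all generic points of $X\times P'$.
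\end{prop}
\begin{proof}
In this proof cohomology is \'etale. Let $P^h$ be the henselization of $P$ along $P_T$. Put $V=X\times P^h$ and $V_0=X\times P_T$, and let $j:\eta\to V$ be the inclusion of the generic points. Since cohomology commutes with the limit defining $P^h$, it is enough to show that $\Theta$ vanishes on $\eta$.

Let $\cE=Rj_*\Z/p$, a ring object of the derived category of $V$, and denote its pullbacks by the same letter. By proper base change and Gabber's affine analogue of it \cite{Ga}, a torsion sheaf on a proper scheme over a henselian pair has the same cohomology as its restriction over the closed subscheme. So we have ring isomorphisms
$$H^*(\eta,\Z/p)=H^*(V,\cE)\cong H^*(V_0,\cE).$$

On the open set of $V$ where $f_ig_i\neq0$, the class $\{f_i/g_i\}\in H^1(V,\cE)$ is the image of the Kummer class of the unit $f_i/g_i$. Since $f_i=g_i$ on $V_0$, this open set meets $V_0$ in $V_0\setminus\{g_i=0\}$, and there the unit is $1$. Hence $\{f_i/g_i\}\in H^1(V_0,\cE)$ lifts to a class supported on $\{g_i=0\}$. The product of these lifts is a class
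$$\xi\in H^d_{Z_0}(V_0,\cE),\qquad Z_0=Z\times_SP_T.$$
By (\ref{trade}), $\Theta$ is the image of $\theta\cdot\xi$.

The projection $\tilde X\times P\times\cA\to X\times P$ has a section over $Z\times_SP$, given by $Z\to\tilde X$ and the universal map to $\cA$. By Lemma \ref{nbhd} and base change, $Z_0$ has an \'etale neighbourhood $V'$ in $V$ which maps to $\cA$. All points of $V'$ split $\theta$, so $\theta=0$ in $H^n(V',\cE)=H^n(V'\times_V\eta,\Z/p)$. By excision
$$H^*_{Z_0}(V_0,\cE)=H^*_{Z_0}(V'\times_VV_0,\cE),$$
and the right side is a module over $H^*(V',\cE)$. Hence $\theta\cdot\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Stratify $X$ by smooth subvarieties, resolve their closures without changing the strata, and multiply by projective spaces to reach dimension $d$. The disjoint union of the results is isotropic over the same fields as $X$. So we may assume that $X$ is smooth of pure dimension $d$.

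Carry out the constructions above over $k'=k(\zeta)$, and take $P'$ as in Proposition \ref{dead}. Let $\Lambda$ be its ring of rational functions, a finite product of fields of the same finite transcendence degree over $k$. Over $F(\Sigma)$ the class $\Theta$ is a symbol $\{u_1,\dots,u_r\}$, where $u_i=a_i$ for $i\leq n$ and $u_{n+i}\in F(\Sigma_i)$ is nonconstant. As $P'\to\Sigma$ is smooth, these slots are algebraically independent over $k$ in each factor of $\Lambda$. Completing them to transcendence bases, we can write
$$\Lambda=k(u')[v]/(h),\qquad u'=(u_1,\dots,u_s),$$
with $h$ monic and separable. Put $u=(u',v)$ and
$$\alpha=\{u_1,\dots,u_r,h(v)\}\in H^{r+1}(k(u)).$$
This has the stated degree.

Let $K/k$ be an extension. Since $h$ is monic, $\alpha$ has specialization zero at $v=\infty$. By Milnor's exact sequence, $\alpha_{K(u)}=0$ if and only if all its residues at finite points vanish, that is, if and only if $\Theta$ vanishes in every factor of $K(u')[v]/(h)$. These factors are the function fields of the components of the $P'_{F_{K'}}$, where $K'$ runs over the factors of $K\otimes_kk'$. The degrees $[K':K]$ are prime to $p$.

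If $X_K$ is anisotropic, so is $X_{K'}$, and Proposition \ref{alive} gives $\alpha_{K(u)}\neq0$. Suppose that $X_K$ is isotropic, and let $L$ be one of the function fields above. By Proposition \ref{dead}, $\Theta$ dies at the generic points of $X_L$. As $X_L$ is smooth, specialization shows that it dies at a closed point of degree prime to $p$. Corestriction gives $\Theta_L=0$. Hence $\alpha_{K(u)}=0$.
\end{proof}

\section{Applications of Theorem \ref{main}}
The deductions in this section are modelled on Vishik's for $p=2$ \cite{Vi1,Vi4}.

\begin{cor}\label{cofinal}
Let $k$ be flexible and $X$ an anisotropic projective $k$-variety. Then there are nonzero symbols over $k$, of arbitrarily large degree, which are split by every point of $X$.
\end{cor}
\begin{proof}
The variety $X$ comes from a variety $X_1$ over some $k_1=k_0(t_1,\dots,t_N)$. Apply Theorem \ref{main} to $X_1$, taking the next variables $t_i$ for $u$. The case $K=k_1$ shows that $\alpha\neq0$, and $\alpha$ remains nonzero over $k$. Taking for $K$ the residue fields of $X_1$ shows that all points of $X$ split $\alpha$. To raise the degree, add unused variables as slots.
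\end{proof}

For a smooth projective $X$ let $C_X$ be the cone of the map from its \v Cech motive to $\one$. It is an idempotent ring object with $C_X\otimes M(X)=0$. Put
$$I_X^{a,w}=\Hom(\one,C_X(w)[a])=\Hom(C_X,C_X(w)[a]).$$
The isotropic motivic cohomology of a point is the ring
$$I^{a,w}=\Hom_{\DM(k/k)}(\one,\one(w)[a])=\varinjlim_X I_X^{a,w},$$
where $X$ runs over the anisotropic smooth projective varieties \cite[\S2]{Vi1}. The Milnor operations act on these rings, by derivations if $p$ is odd. Motives of simplicial smooth schemes are connective for the homotopy $t$-structure, so
\begin{equation}\label{conn}
I_X^{a,w}=0\quad\text{for }a>w.
\end{equation}
If $k$ is flexible and contains $\zeta$, Corollary \ref{cofinal} says that norm varieties of nonzero symbols of large degree are cofinal in the colimit.

Let $A$ be such a norm variety, with the notation of Theorem \ref{RV}, and put $C=C_A$. The two triangles in that theorem give a map
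$$\omega:\cX\to R'\{b\}[1]\to\cX\{pb\}[2],$$
whose fibre $N$ is an extension of $R\{b\}[1]$ by $R$. So $N$ is compact. Since $M(A)$ is self-dual up to a twist and $C\otimes M(A)=0$, we have
\begin{equation}\label{orth}
\Hom(C,N(w)[a])=0\quad\text{for all }a,w.
\end{equation}

\begin{thm}\label{point}
Let $p$ be odd and $k$ flexible. Then $I^{*,*}$ is the exterior algebra $\Lambda_{\Z/p}(r_0,r_1,\dots)$, where $r_i$ has degree $1-2p^i$ and weight $1-p^i$, and $Q_jr_i=\delta_{ij}$.
\end{thm}
\begin{proof}
Assume first that $\zeta\in k$, and let $A$ be as above. The groups $\tilde H^{a,w}=\Hom(C,\one(w)[a])$ form a module over $I_A$. They vanish for $a\leq w+1$ by the norm residue theorem, and equal $H^{a-1,w}(\cX)$ otherwise. Let $\tilde\delta\in\tilde H^{n+1,n-1}$ correspond to $\delta$, and put
$$\kappa=Q_0\cdots Q_{n-1}\tilde\delta\in\tilde H^{2pb+3,pb}.$$
By Theorem \ref{RV}(1), $\kappa\neq0$. As $H^{a,w}(R)=0$ for $a>2w$, the two triangles show that $\omega$ generates $H^{2pb+2,pb}(\cX)$. So up to a unit $\kappa$ is the composite
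$$C\to\cX[1]\xrightarrow{\ \omega\ }\cX\{pb\}[3]\to\one\{pb\}[3].$$
Apply $\Hom(C,-(w)[a])$. The first arrow becomes bijective if $a\leq w$, by the vanishing of $\tilde H$. The second always does, by (\ref{orth}). The third does if $a-w\geq-pb-1$, by (\ref{conn}). Hence
\begin{equation}\label{per}
\cdot\,\kappa:I_A^{a,w}\xrightarrow{\ \sim\ }\tilde H^{a+2pb+3,\,w+pb}\qquad(-pb-1\leq a-w\leq0).
\end{equation}
For $i<n$ the class $\kappa$ lies in the image of $Q_i$, and is killed by it. So (\ref{per}) gives $r_i$ of the stated bidegree with $Q_ir_i=1$.

We claim that the common kernel of the $Q_i$ on $I^{*,*}$ is $\Z/p\cdot1$. Let $h\in I^{a,w}$ lie in it, with $a<w$. By (\ref{conn}), $Q_ih=0$ is automatic once $p^i>w-a$. So $h$ comes from a class in some $I_A$ which is killed by all the $Q_i$, with $n$ as large as we wish. Then
$$h\kappa=\pm Q_0\cdots Q_{n-1}(h\tilde\delta)=0,$$
because $h\tilde\delta$ lies in the range where $\tilde H$ vanishes. By (\ref{per}), $h=0$.

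It remains to consider $I^{w,w}$, which is the quotient of $K^M_w(k)/p$ by the norms from anisotropic varieties. It is $\Z/p$ for $w=0$ and zero for $w<0$. It is also zero for $w>0$: any $c\in k^\times$ is a norm from the field $k[v]/(v^p+tv-c)$, where $t$ is a variable not involved in $c$. This proves the claim.

Let $h\neq0$ be homogeneous, and choose $J$ maximal with $Q_Jh\neq0$. By the claim $Q_Jh$ is a constant, so $h$ has the bidegree of $r_J=\prod_{j\in J}r_j$. These bidegrees are distinct, since $w-a=\sum_{j\in J}p^j$. Therefore $I^{*,*}$ is concentrated in them, and $Q_J$ embeds the group in the bidegree of $r_J$ into $\Z/p$. For $j\neq i$ the class $Q_jr_i$ has bidegree $(2w,w)$ with $w\neq0$, so it vanishes. Hence $Q_Jr_J=\pm1$, and the $r_J$ form a basis. The $r_i$ have odd degree, so they anticommute and have square zero.

In general, $k'=k(\zeta)$ is flexible, and the anisotropic varieties coming from $k$ are cofinal over $k'$. Restriction and transfer commute with the $Q_i$, and their composite is multiplication by $[k':k]$. So restriction is injective. The transfer of $r_i$ is nonzero, as $Q_i$ maps it to $[k':k]$. Hence the image of restriction contains all the generators.
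\end{proof}

For an extension $K/k$ put $\tilde K=K(t_1,t_2,\dots)$, and let $\mathfrak a_K$ be the kernel of $\DM_{gm}(k)\to\DM(\tilde K/\tilde K)$. Vishik \cite{Vi2} proved that $\mathfrak a_K$ is a prime tensor ideal. These ideals are the isotropic points of the Balmer spectrum.

\begin{thm}\label{closed}
Every isotropic point of the Balmer spectrum of $\DM_{gm}(k)$ is closed.
\end{thm}
\begin{proof}
We must show that a prime contained in $\mathfrak a_K$ equals $\mathfrak a_K$. It suffices to find, for each $U\in\mathfrak a_K$, a geometric motive $W\notin\mathfrak a_K$ with $U\otimes W=0$. As $\mathfrak a_K\subset\mathfrak a_{K(\zeta)}$, we may assume $\zeta\in K$. By compactness and Corollary \ref{cofinal}, $U_{\tilde K}$ lies in the localizing ideal generated by the motive of one anisotropic norm variety $A$ over $\tilde K$.

By (\ref{orth}) the map $\cX\{pb\}[1]\to N$ extends to $\one\{pb\}[1]\to N$. Let $N'$ be the cone of the extension. Since $\Hom(\one\{pb\}[1],\one)=0$, the map $N\to\cX\to\one$ extends to $N'\to\one$. Let $G$ be the cone of this last map. It is compact and comes with a map $\iota:\one\to G$. After tensoring with $\cX$, the map $N'\to\one$ becomes a nonzero endomorphism of $\cX$, hence an isomorphism. So $G\otimes\cX=0$, and therefore $G\otimes U_{\tilde K}=0$.

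In $\DM(\tilde K/\tilde K)$ we have $N=0$ and $N'=\one\{pb\}[2]$. By (\ref{conn}) there is no nonzero map $\one\to N'$ in this category, so $\iota$ is nonzero in it.

We use continuity and constructibility for motives over a base \cite{CD}. There are a smooth affine $f:S'\to\Spec k$ and a point $s\in S'(\tilde K)$ such that $\iota$ is the pullback along $s$ of a map $\one\to\mathcal G$ of constructible motives on $S'$, with $\mathcal G\otimes f^*U=0$. The motive $W=f_*\mathcal G$ is geometric. Since $U$ is dualizable, $W\otimes U=f_*(\mathcal G\otimes f^*U)=0$. Finally, $\iota$ factors as
$$\one\to W_{\tilde K}=s^*f^*f_*\mathcal G\to s^*\mathcal G=G,$$
so $W\notin\mathfrak a_K$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BEH} T. Bachmann, E. Elmanto, M. Hoyois, A. Khan, V. Sosnilo, M. Yakerson, \emph{On the infinite loop spaces of algebraic cobordism and the motivic sphere}, \'Epijournal G\'eom. Alg\'ebrique 5 (2021).
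\bibitem{CD} D.-C. Cisinski, F. D\'eglise, \emph{Integral mixed motives in equal characteristic}, Doc. Math., Extra Vol. Merkurjev (2015).
\bibitem{EHK} E. Elmanto, M. Hoyois, A. Khan, V. Sosnilo, M. Yakerson, \emph{Modules over algebraic cobordism}, Forum Math. Pi 8 (2020).
\bibitem{Ga} O. Gabber, \emph{Affine analog of the proper base change theorem}, Israel J. Math. 87 (1994).
\bibitem{HW} C. Haesemeyer, C. Weibel, \emph{The norm residue theorem in motivic cohomology}, Princeton Univ. Press, 2019.
\bibitem{HI} D. Hoffmann, O. Izhboldin, \emph{Embeddability of quadratic forms in Pfister forms}, Indag. Math. 11 (2000).
\bibitem{KM} N. Karpenko, A. Merkurjev, \emph{On standard norm varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013).
\bibitem{Le} M. Levine, \emph{Comparison of cobordism theories}, J. Algebra 322 (2009).
\bibitem{LM} M. Levine, F. Morel, \emph{Algebraic cobordism}, Springer, 2007.
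\bibitem{Ma} E. Matzri, \emph{Triple Massey products with weights in Galois cohomology}, arXiv preprint, 2016.
\bibitem{MS} D. McDuff, G. Segal, \emph{Homology fibrations and the ``group-completion'' theorem}, Invent. Math. 31 (1976).
\bibitem{SJ} A. Suslin, S. Joukhovitski, \emph{Norm varieties}, J. Pure Appl. Algebra 206 (2006).
\bibitem{Ta} F. Tanania, \emph{Isotropic motivic fundamental groups}, arXiv:2411.16540.
\bibitem{TY} M. Tezuka, N. Yagita, \emph{The image of the map from group cohomology to Galois cohomology}, Trans. Amer. Math. Soc. 363 (2011).
\bibitem{Vi1} A. Vishik, \emph{Isotropic motives}, J. Inst. Math. Jussieu 21 (2022), 1271--1330.
\bibitem{Vi2} A. Vishik, \emph{Isotropic and numerical equivalence for Chow groups and Morava K-theories}, Invent. Math. 237 (2024).
\bibitem{Vi3} A. Vishik, \emph{Varieties and pure symbols}, arXiv:2509.00592.
\bibitem{Vi4} A. Vishik, \emph{The Balmer spectrum of Voevodsky motives and pure symbols}, arXiv:2509.00584.
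\bibitem{VY} A. Vishik, N. Yagita, \emph{Algebraic cobordisms of a Pfister quadric}, J. London Math. Soc. 76 (2007).
\bibitem{Vo1} V. Voevodsky, \emph{Reduced power operations in motivic cohomology}, Publ. Math. IH\'ES 98 (2003).
\bibitem{Vo2} V. Voevodsky, \emph{Motivic cohomology with $\Z/2$-coefficients}, Publ. Math. IH\'ES 98 (2003).
\bibitem{Vo3} V. Voevodsky, \emph{On motivic cohomology with $\Z/l$-coefficients}, Ann. of Math. 174 (2011).
\end{thebibliography}

\end{document}
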